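# A short proof of the Conant–Teichner theorem on grope cobordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conant and Teichner proved that two knots are grope cobordant of class $c$ exactly when they are related by surgeries on simple claspers of grope degree at least $c$. We give a shorter proof. An induction on linking numbers replaces their cleaning algorithm, and a re-embedding argument removes the use of finite type invariants and of the Goussarov–Habiro theorem.

## 1. Introduction

Knots are oriented and lie in $S^3$ unless we say otherwise.

A circle is a *grope* of class 1. Any other grope consists of a compact connected oriented surface with one boundary circle, the *bottom stage*, with gropes $A_i,B_i$ attached to the curves of a symplectic basis. Its class is $\min_i(\operatorname{class}A_i+\operatorname{class}B_i)$. Two knots are *grope cobordant of class $c$* if, up to isotopy, they cobound an embedded grope of class at least $c$ with an open disc removed from its bottom stage [CT, §2.2].

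Write $K\sim_c K'$ for the equivalence relation generated by isotopy and by surgery on simple claspers of grope degree at least $c$. This is equality in the quotient $\mathcal K/\mathcal F^g_c$ of [CT].

**Theorem (Conant–Teichner).** *Let $c\ge2$. Two knots $K,K'$ are grope cobordant of class $c$ if and only if $K\sim_cK'$.*

### Previous work

Habiro announced a relation between gropes and claspers [H, §8.6]. The theorem is the main result of [CT]. It is refined in [CT2] and restated for links in [CST]. The only proof I know is that of [CT], which has four parts.

1. Gropes are refined to genus one and translated into tree claspers.
2. A version of the zip construction is proved by induction on the tree.
3. Discs spanning the leaves are cleaned by an algorithm with five cases and a five-term lexicographic complexity. This leaves error terms of higher degree.
4. The errors are removed using Conant's theorem that trees of large degree preserve finite type invariants [C], followed by the Goussarov–Habiro theorem [H, Theorem 1.1].

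### What is new

The statement is unchanged. The proof is simpler in three ways.

* **Cutting a leaf** follows directly from viewing the tree from that leaf instead of from the root (Lemma 2). This replaces both the zip construction and grope refinement.
* **Cleaning** is an induction on one integer, a sum of absolute linking numbers (Proposition 6). No intersections between spanning discs need to be tracked.
* **The error terms** are removed geometrically (Proposition 8). Neither theorem in part 4 is used.

No result of [CT] or [C] is assumed, but several ideas are borrowed. The dictionary in Lemma 1 is due to [H] and [CT]. The thin spines in Proposition 4 and the Dehn twist in Lemma 5 come from [CT]. Simplifying leaves modulo higher degree is familiar from [GGP, §4] and [CT2]. Lemma 7 is in the spirit of work on Brunnian links [H2, MY], and the count in Proposition 8 resembles one in [C].

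## 2. Claspers and quoted facts

A *clasper* is a connected embedded surface made of *leaves* (annuli), *nodes* (discs) and *edges* (bands). One edge ends at each leaf and three at each node. To perform surgery, replace each node by three leaves forming $0$-framed Borromean rings. Then clasp the two leaves of each resulting one-edge clasper along its edge, and do surgery on this framed link.

The *rim* of a leaf is its boundary circle that does not meet the edge. Neighbourhoods of claspers are thin regular neighbourhoods with the rims on their boundary, unless we say otherwise.

Let a clasper lie in the complement of a knot $K$. A leaf is *simple* if its rim bounds a disc whose interior misses the clasper and meets $K$ transversely once. A clasper with at least one leaf is *simple* if all its leaves have such discs, pairwise disjoint.

For a clasper with $u$ leaves and $t$ nodes, the *grope degree* is half the number of vertices plus the first Betti number of the underlying unitrivalent graph:
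$$\frac{u+t}2+\Big(1+\frac{t-u}2\Big)=t+1 .$$
We call this simply the *degree*.

A *rooted tree* $T$ on $K$ is a tree-shaped clasper with a chosen simple leaf, the *root*, whose disc we call $D$. If $T$ has degree $n$, it has $n$ other leaves, which may be knotted, linked and framed arbitrarily. Surgery on $T$ does not change a neighbourhood of $T\cup D$ rel boundary, so it replaces $K$ by a knot $K_T$ that agrees with $K$ outside this neighbourhood [H, §§2.3, 3.1]. The construction makes sense in any oriented 3-manifold and commutes with orientation-preserving embeddings.

We use two more equivalence relations, both including isotopy:

* $\approx_n$ is generated by surgery on rooted trees of degree at least $n$;
* *$C_k$-equivalence* is generated by surgery on simple trees of degree $k$.

We quote five facts. The first four hold in any compact connected oriented 3-manifold.

**(F1)** [H, Proposition 2.2] Suppose one rim of a one-edge clasper bounds a disc whose interior misses that clasper. Then surgery leaves the manifold unchanged. It band-sums each strand through the disc, along the edge, with a parallel copy of the other leaf.

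**(F2)** [H, Proposition 2.7, move 2] Surgery is unchanged if an edge is cut and a small Hopf link of two $0$-framed leaves is inserted.

**(F3)** [H, Theorem 3.17] If $K'$ is $C_k$-equivalent to $K$, then $K'$ is isotopic to $K_F$ for a disjoint union $F$ of simple trees of degree $k$.

**(F4)** [H, Theorem 4.3] If two such unions $F,F'$ are homotopic rel their leaves and discs, then $K_F$ and $K_{F'}$ are $C_{k+1}$-equivalent. The homotopy may pass edges through $K$ and through edges, and may add full twists to edges.

**(F5)** [MN] Any two knots in $S^3$ are related by $\Delta$-moves, that is, they are $C_2$-equivalent.

Facts (F3) and (F4) concern only simple trees. They belong to the basic clasper calculus on which Habiro's proof of the Goussarov–Habiro theorem is built. Fact (F5) is used only for $c=2$.

We also need one observation.

**(A)** *After surgery on a one-edge clasper with leaves $\ell,\ell'$, the rim of $\ell'$ and a meridian of $\ell$ cobound an embedded annulus in its neighbourhood.*

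Indeed, let $L\cup L'$ be the surgery link. The annulus between the rim of $\ell'$ and $L'$, capped with the surgery disc of $L'$, is a disc that $L$ pierces once. Tube it along $L$ to the meridian.

## 3. Collapsing and cutting

A *bracket* from a circle $r$ to circles $r_1,\dots,r_n$ is an embedded 2-complex defined recursively. For $n=1$ it is an annulus bounded by $r$ and $r_1$. For $n>1$ it is a punctured torus bounded by $r$, with two brackets attached on opposite sides along a symplectic basis; together these two end at $r_1,\dots,r_n$. Thus a bracket is a grope of class $n$ with genus one stages and an annulus at each tip.

A *branch* of a tree clasper is the part on one side of an edge. It may contain the root.

**Lemma 1.** *In any oriented 3-manifold, the following local replacements do not change the surgery.*

*(a) Collapse. A branch with rims $r_1,\dots,r_n$ can be replaced by one leaf whose rim is joined to $r_1,\dots,r_n$ by a bracket in the neighbourhood of the branch.*

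*(b) Expansion. Suppose the rim of a leaf is joined to $r_1,\dots,r_n$ by a bracket that otherwise misses the clasper. Then the leaf can be replaced by a branch with these rims in a neighbourhood of the bracket.*

*Proof.* For $n=1$ both are isotopies.

Let $n=2$, and let $V$ be the genus two neighbourhood of the branch. Replace its node by Borromean rings $B_0,B_1,B_2$, with $B_0$ on the incoming edge. Draw them as the usual Venn diagram, numbered so that $B_1$ lies above $B_2$. Then $B_0$ encircles one crossing of $B_1$ with $B_2$, passing over $B_1$ and under $B_2$.

At this crossing take meridians $\alpha$ of $B_1$ and $\beta$ of $B_2$ that touch at one point between the strands. Thickening them to plumbed annuli gives a punctured torus $\Sigma$ bounded by $B_0$.

Now perform surgery on the two one-edge claspers containing $B_1$ and $B_2$. These rings bound disjoint horizontal discs. By (F1), $V$ is unchanged and $\alpha,\beta$ are rerouted once around its two handles, so $\Sigma$ becomes a spine of $V$. By (A), disjoint annuli join $\alpha,\beta$ to $r_1,r_2$. What remains is the leaf $B_0$ with a bracket, and $V$ is a neighbourhood of this bracket. This proves (a).

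Any two brackets with $n=2$ have diffeomorphic neighbourhoods. The diffeomorphism can be chosen to preserve orientation, because a reflection of $\Sigma$ preserving $\alpha$ and $\beta$ extends to an orientation-reversing symmetry. So (b) is the same replacement read backwards.

For larger $n$, apply the case $n=2$ to one node, or one punctured torus, at a time. ∎

Let $T$ be a rooted tree of degree $n$. Collapse the branch consisting of everything beyond the root edge and apply (F1). This gives:

**(B)** *$K_T$ is a band sum of $K$ with the boundary of a class $n$ grope in the neighbourhood of $T$.*

If a non-root rim bounds a disc with interior disjoint from $K\cup T\cup D$, we can use it to compress the stages of this grope one after another, down to the bottom. Hence:

**(Z)** *If a non-root rim bounds such a disc, then $K_T$ is isotopic to $K$.*

Next let $\ell$ be a non-root leaf of $T$, with rim $r$. Extend $\ell$ beyond $r$ to a pair of pants $P$ that otherwise misses $K\cup T\cup D$. Let $r_1,r_2$ be the two new boundary circles. Form $T_1$ from $T$ by prolonging the edge of $\ell$ inside $P$ to a collar $\ell_1$ of $r_1$, which replaces $\ell$.

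**Lemma 2 (cutting).** *There is a rooted tree $T_2$ on $K_{T_1}$ such that $(K_{T_1})_{T_2}$ is isotopic to $K_T$. Its non-root rims are those of $T$, with $r_2$ in place of $r$.*

*The tree $T_2$, its root disc and the modification of $K$ lie in a thin neighbourhood of $T\cup D\cup P$ with these rims on its boundary. If $\deg T\ge2$, each of these rims has the same linking number with $K_{T_1}$ as with $K$.*

*Proof.* Up to isotopy in $P$, the leaf $\ell$ is a band sum of $\ell_1$ with a collar $\ell_2$ of $r_2$. By (F1), surgery on $T$ equals surgery on $T_1\cup C$, where $C$ is a one-edge clasper whose leaves are $\ell_2$ and a small meridian $\mu$ of $\ell_1$. Choose the neighbourhood $N$ of $T_1$ with $\ell_1$ in its interior and $C$ outside it, and with the rim of $\mu$ on $\partial N$.

Collapse the branch of $T_1$ consisting of everything beyond the edge of $\ell_1$. We get a one-edge clasper with leaves $\ell_1$ and $\gamma$, and a bracket from the rim of $\gamma$ to all the other rims of $T_1$, including the root rim. Perform this surgery. By (A), the bracket extends, inside the surgered $N$, to one starting at the rim of $\mu$.

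Expand $\mu$ along this bracket. Then $C$ becomes a tree $T_2$ with the required rims. It is rooted, because $D$ lies outside $N$. Finally, identify the manifold surgered along $T_1$ with $S^3$ by a diffeomorphism supported in the neighbourhood of $T_1\cup D$. This fixes the non-root rims of $T_2$ and turns $K$ into $K_{T_1}$.

If $\deg T\ge 2$, then (B) shows that $K_{T_1}$ is homologous to $K$ in the complement of these rims. This gives the last assertion. ∎

The main use of the lemma is **cutting off a meridian**. Let $m$ be a small $0$-framed annulus that is a meridian of $K$ or of another leaf. Join $r$ to $m$ by a band, and let $P$ be the union of $\ell$, the band and $m$. Then $T_1$ has the leaf $m$, and $r_2$ is a band sum of $r$ with the meridian.

Orient the circles so that $[r]=[r_1]+[r_2]$ in $H_1(P)$. Either orientation of the meridian $r_1$ can be arranged, by adding a half twist to the band.

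## 4. Gropes and rooted trees

**Lemma 3.** *Suppose the non-root rims of a rooted tree $T$ bound disjoint gropes that otherwise miss $K\cup T\cup D$. Gropes of class 1 are allowed. If the classes sum to at least $n$, then $K_T\approx_nK$.*

*Proof.* Induct on the total genus of all stages. If every grope is a circle, then $\deg T\ge n$ and we are done. Otherwise consider a bottom stage.

* If it is a disc, apply (Z).
* If it has genus one, form a bracket from it and collars of the two attached gropes. Where an attached grope is a circle, use a short new annulus instead. Expand the leaf along this bracket. The two new rims bound the attached gropes, so the sum of classes is unchanged and the total genus drops.
* If it has larger genus, choose a pair of pants $P$ that separates its symplectic pairs into two nonempty sets, and apply Lemma 2. Each of $r_1,r_2$ bounds a grope whose class is at least that of the original. Both $T_1$ and $T_2$ satisfy the hypothesis with smaller total genus. ∎

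**Proposition 4.** *For $c\ge2$, the knots $K,K'$ are grope cobordant of class $c$ if and only if $K\approx_cK'$.*

*Proof.* A grope cobordism can be cut into a collar of $K$, a band $b$, and a grope $G$ with one boundary circle. Conversely, such pieces can be glued together. So $K'$ is grope cobordant to $K$ exactly when it is isotopic to a band sum $K\#_b\partial G$, where $G$ has class at least $c$, misses $K$, and meets $b$ only at its end.

By (F1), such a band sum is surgery on a one-edge rooted tree whose non-root rim bounds $G$. Lemma 3 gives $K\approx_cK'$.

For the converse, (B) shows that one surgery of degree at least $c$ gives a grope cobordism. It remains to check that grope cobordism is an equivalence relation. It is symmetric by definition, and a small standard grope with unknotted boundary shows that it is reflexive.

For transitivity, let $K'=K\#_b\partial G$ and $K''=K\#_{b'}\partial G'$. A grope collapses onto a graph, stage by stage from its boundary. So isotopies preserving $K$ shrink $G\cup b$ and $G'\cup b'$ into thin neighbourhoods of graphs, and general position makes these disjoint. Thicken $K$ to a thin annulus, twisted so that $b$ and $b'$ leave from different boundary circles. Its union with the two bands and the two gropes is a class $c$ cobordism between $K'$ and $K''$. ∎

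## 5. Cleaning by linking numbers

**Lemma 5.** *Let $T$ be a rooted tree of degree $n\ge3$. Suppose a non-root rim $r$ has linking number zero with $K$ and with every other non-root rim. Then $K_T\approx_{n+1}K$.*

*Proof.* We first make the leaf $\ell$ with rim $r$ zero-framed. Let $v$ be the node next to $\ell$. Since $n\ge3$, another edge at $v$ leads to a branch with at least two leaves. Collapse the larger branch formed by that branch, $v$ and $\ell$.

The bottom stage $\Sigma$ of the bracket has a basis $\alpha,\beta$, where an annulus joins $\alpha$ to $r$, and $\beta$ bounds a further stage $\Sigma'$. Curves pushed off $\Sigma$ on the side away from $\Sigma'$ do not link $\beta$. The Seifert form $\theta$ of $\Sigma$ therefore satisfies
$$\theta(\beta,\beta)=0,\qquad \theta(\alpha,\beta)+\theta(\beta,\alpha)=\pm1 .$$
So some power of the Dehn twist along $\beta$ takes $\alpha$ to a curve $\alpha'$ with $\theta(\alpha',\alpha')=0$.

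Replace the annulus at $\alpha$ by a short annulus at $\alpha'$, on the same side, and expand again. The new tree gives the same surgery and has the same other rims. In place of $\ell$ it has a $0$-framed leaf. Since $\beta$ bounds $\Sigma'$, the linking numbers of this leaf with $K$ and the other non-root rims are still zero.

So assume $\ell$ is $0$-framed. By Alexander duality, a first homology class in the exterior of $K\cup T\cup D$ is determined by its linking numbers with $K$ and the cores of the non-root leaves. For $r$ they all vanish. Hence $r$ bounds an embedded oriented surface in this exterior, which is a grope of class at least 2. Lemma 3 applies, with classes summing to at least $2+(n-1)$. ∎

**Proposition 6.** *Let $T$ be a rooted tree of degree $n\ge3$. Then $K$ and $K_T$ are related by surgeries on simple claspers of degree $n$ and on rooted trees of degree greater than $n$.*

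*Proof.* Let $r_1,\dots,r_n$ now denote the non-root rims, and put
$$w_i=|\operatorname{lk}(r_i,K)|+\sum_{j\ne i}|\operatorname{lk}(r_i,r_j)|,$$
$$\lambda=\sum_i|\operatorname{lk}(r_i,K)|+\sum_{i<j}|\operatorname{lk}(r_i,r_j)| .$$
We induct on $\lambda$, for all pairs $(K,T)$ at once.

*If some $w_i=0$,* apply Lemma 5.

*If some $w_i\ge2$,* choose $K$ or another non-root leaf with which $r_i$ has nonzero linking number. Cut off a meridian of it from the $i$th leaf, with the sign of that linking number. By Lemma 2, the values of $\lambda$ for $T_1$ and $T_2$ are $\lambda-w_i+1$ and $\lambda-1$. Induction applies to both.

*If every $w_i=1$,* each non-root leaf links exactly one *partner*, which is $K$ or another non-root leaf. Cut off a meridian of the partner, with the matching sign. Then $T_2$ satisfies Lemma 5. So, up to $\approx_{n+1}$, we may replace a leaf by a small $0$-framed meridian of its partner, reached by prolonging its edge. This changes no linking numbers and leaves $K$ and the rest of the tree in place.

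Make this replacement for each non-root leaf in turn, keeping the prolonged edges away from the small discs of the meridians. A leaf whose partner is $K$ becomes simple. Of two partner leaves, the first becomes a meridian of the second. The second is then discarded in favour of a meridian of the first. The two now form a small $0$-framed Hopf link whose discs meet nothing else.

Fuse each such pair into an edge by (F2). The result is a simple clasper with the same $n-1$ nodes, so its degree is $n$. ∎

## 6. Trees of large degree

**Lemma 7.** *Let $T$ be a rooted tree on a knot $K$ in a compact connected oriented 3-manifold $M$. Suppose $k\ge1$ of its non-root leaves lie inside pairwise disjoint balls. Then $K_T$ is $C_k$-equivalent to $K$ in $M$.*

The knot and the rest of the tree may pass through the balls in any way.

*Proof.* Let $\ell$ be one of these leaves and $B$ its ball. Let $W\subset M$ be the union of $M\setminus\operatorname{int}B$ with a thin regular neighbourhood containing $K\cup T\cup D$ in its interior. Apart from a short arc at its edge, $\ell$ runs through a 1-handle $h\subset B$ of $W$.

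Define an embedding $j\colon W\to M$ that is the identity off $h$ and sends $h$ to a short arch in $B$ between its feet. Choose the arch and its twisting so that the rim of $j(\ell)$ bounds a disc as in (Z). Then
$$j(K_T)=K_{j(T)}\ \text{ is isotopic to }K .$$
Since $B$ is contractible, $j$ is homotopic to the inclusion by a homotopy fixed off $h$.

We induct on $k$, for all $M$ at once. The homotopy shows that $K_T$ is homotopic to $K$. They are therefore related by crossing changes, which is the case $k=1$.

Let $k>1$. The other $k-1$ balls lie in $W$. By induction and (F3), $K_T$ is isotopic *in $W$* to $K_F$, where $F\subset W$ is a disjoint union of simple trees of degree $k-1$. Shrink the leaves and discs of $F$ towards $K$, so that they miss $h$. Then $F$ and $j(F)$ are homotopic in $M$ rel leaves and discs. By (F4), $K_F$ is $C_k$-equivalent in $M$ to $K_{j(F)}=j(K_F)$. This last knot is isotopic to $j(K_T)$, and hence to $K$. ∎

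**Proposition 8.** *If $T$ is a rooted tree in $S^3$ of degree at least $2c$, then $K_T$ is $C_c$-equivalent to $K$.*

*Proof.* Call a link *completely split* if its components lie in disjoint balls. Consider the link of non-root rims of $T$. Let $s$ be the least number of crossings between different components, over all diagrams, whose change makes this link completely split. We induct on $s$. Fix a diagram and such a set of $s$ crossings.

Suppose some rim takes part in two or more of these crossings. At one of them, cut off from its leaf a meridian of the other leaf, so that the new rim of $T_2$ is the old one with that crossing changed. The rims of $T_2$ can be completely split by the remaining $s-1$ changes. In $T_1$ the old rim has been erased, which removes at least two of the crossings, and a small meridian has been added, which costs one. So induction applies to both trees.

Otherwise every rim takes part in at most one of the crossings. Omit one rim from each crossing. At least $c$ rims remain, and they form a completely split link, because no change involves two of them. Apply Lemma 7 with $k=c$. ∎

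## 7. Proof of the theorem

By Proposition 4, it suffices to show that $\approx_c$ and $\sim_c$ coincide.

Given a simple clasper, use (F2) to cut edges until it is a tree, and take one of its original leaves as the root. The number of nodes, and so the degree, is unchanged. Hence $K\sim_cK'$ implies $K\approx_cK'$.

Conversely, we show that $K_T\sim_cK$ for every rooted tree $T$ of degree $n\ge c$. For $c=2$ this follows from (F5), so let $c\ge3$. For $n\ge2c$ it follows from Proposition 8, since simple trees of degree $c$ are among the generators of $\sim_c$. For $n=2c-1,\,2c-2,\dots,c$ it follows in turn from Proposition 6. ∎

## References

[C] J. Conant, *On a theorem of Goussarov*, J. Knot Theory Ramifications 12 (2003); arXiv:math/0110057.

[CST] J. Conant, R. Schneiderman and P. Teichner, *Jacobi identities in low-dimensional topology*, Compositio Math. 143 (2007), 780–810.

[CT] J. Conant and P. Teichner, *Grope cobordism of classical knots*, Topology 43 (2004), 119–156.

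[CT2] J. Conant and P. Teichner, *Grope cobordism and Feynman diagrams*, Math. Ann. 328 (2004), 135–171.

[GGP] S. Garoufalidis, M. Goussarov and M. Polyak, *Calculus of clovers and finite type invariants of 3-manifolds*, Geom. Topol. 5 (2001), 75–108.

[H] K. Habiro, *Claspers and finite type invariants of links*, Geom. Topol. 4 (2000), 1–83.

[H2] K. Habiro, *Brunnian links, claspers and Goussarov–Vassiliev finite type invariants*, Math. Proc. Cambridge Philos. Soc. 142 (2007), 459–468.

[MN] H. Murakami and Y. Nakanishi, *On a certain move generating link-homology*, Math. Ann. 284 (1989), 75–89.

[MY] H. A. Miyazawa and A. Yasuhara, *Classification of $n$-component Brunnian links up to $C_n$-move*, Topology Appl. 153 (2006), 1643–1650.
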